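\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}
\setlist{topsep=3pt,itemsep=0pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\Opt}{\mathbf{Opt}}
\newcommand{\height}{\mathsf{height}}
\newcommand{\lev}{\mathsf{lev}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\occ}{\mathsf{occ}}
\newcommand{\vac}{\mathsf{vac}}
\allowdisplaybreaks

\title{Online Transportation with Arbitrarily Small Capacity Augmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the online transportation problem in general metric spaces, when the algorithm may exceed the capacity of each site by a factor of $1+\eps$. Kalyanasundaram and Pruhs showed in 1995 that doubled capacities allow a constant competitive ratio, and left smaller factors open. We show that every factor greater than $1$ suffices. We first give a deterministic $(1+2/\eps)$-competitive algorithm for every $\eps>0$. Its ratio is $3$ for doubled capacities, and it beats the tight bound for the greedy algorithm at every larger factor.

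Our main result is that the dependence on $\eps$ need not be polynomial: we give a deterministic algorithm with competitive ratio $2^{O(\log^{2/3}(1/\eps))}$. In particular, one extra server per site gives the ratio $B^{o(1)}$, where $B$ is the largest capacity, whatever the number of sites. Along the way, we show how to follow an optimal assignment using only short moves, while giving up on a small fraction of the requests. A ratio of $\Omega(\log(1/\eps))$ is unavoidable, even with randomization.
\end{abstract}

\section{Introduction}

Sending arriving requests to nearby facilities of limited capacity is one of the oldest problems in online algorithms. In the \emph{online transportation} problem, we are given a finite set $S$ of sites in a metric space with distance $d$, and a positive integer capacity $b_s$ for each $s\in S$. At most $\sum_s b_s$ requests, which are points of the space, arrive one by one. Each must be assigned to a site immediately and irrevocably. The goal is to minimize the total distance between the requests and their sites.

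If the algorithm has the same capacities as the optimum, the best deterministic ratio is $2|S|-1$ \cite{KP93,KMV94,AMPU}, and randomized algorithms lose a factor of $\Omega(\log|S|)$. The hard instances fill every site completely. It is therefore natural to ask how much spare capacity is needed to make the ratio independent of the size of the instance.

\begin{definition}[$\alpha$-competitive algorithms with augmentation $\eps$]
Let $\Opt$ be the minimum cost of an assignment that sends at most $b_s$ requests to each site $s$. An online algorithm is $\alpha$-competitive with augmentation $\eps$ if it sends at most $\lceil(1+\eps)b_s\rceil$ requests to each site $s$, and its cost is at most $\alpha\,\Opt$.
\end{definition}

Kalyanasundaram and Pruhs \cite{KP00} introduced this model with $\eps=1$. They proved that their algorithm \textsc{Balance} is $O(1)$-competitive, and asked what happens when the adversary has more than half of the online capacity. Later work determined the ratio of the greedy algorithm when capacities are multiplied by an integer $g\ge3$: it is exactly $1+2/(g-2)$ \cite{CFFHT16,AAP23}. For $g=2$, greedy already has an unbounded ratio \cite{KP00}. As far as we know, no ratio depending only on $\eps$ has been proved for any $\eps<1$, even for randomized algorithms. Our first theorem provides one.

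\begin{theorem}\label{thm:simple}
For every $\eps>0$, there is a deterministic $(1+2/\eps)$-competitive algorithm with augmentation $\eps$.
\end{theorem}

For capacities multiplied by $g$, this ratio is $1+2/(g-1)$. The proof is short. It uses the heights of Gupta, Kumar and Stein \cite{GKS14}, in the sharper form developed by Krishnaswamy, Li and Suriyanarayana \cite{KLS23} for flows with recourse. That argument loses a factor of $1/\eps$. Our main theorem shows that, in a metric space, one can lose much less.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1/2]$, there is a deterministic $2^{O(\log^{2/3}(1/\eps))}$-competitive algorithm with augmentation $\eps$.
\end{theorem}

Taking $\eps=1/B$, where $B\ge2$ bounds the capacities, adds exactly one server to each site. The ratio is then $2^{O(\log^{2/3}B)}$, for any number of sites and any metric.

Finally, a standard construction shows that every algorithm with augmentation $\eps$, even a randomized one, has ratio $\Omega(\log(1/\eps))$; see Appendix~\ref{app:lb}. Thus the optimal ratio is finite exactly when $\eps>0$, and it grows more slowly than every power of $1/\eps$. We do not determine its precise order of growth.

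\subsection{Techniques, at a High Level}

\noindent{\bf A Bounded Ratio.}
We maintain a virtual assignment by shortest augmenting paths, and send each request directly to the last site of its path. Distances to the nearest non-full site, called heights, never decrease. Every site of positive height holds $1+\eps$ times as many requests as the optimum can give it, and this bounds the sum of the heights. Backward arcs have full cost in \cite{GKS14} and zero cost in \cite{KLS23}. We use an intermediate cost, chosen to minimize the resulting bound.

\smallskip\noindent{\bf Filters.}
For Theorem~\ref{thm:main} we use one data structure, called a filter, for each distance scale. A filter serves the requests that can be served at its scale, and forwards the others to the next filter. A place taken by one filter may later be claimed by another, and its occupant must then move again. To keep such evictions rare, a filter makes each site gradually more expensive as it uses more of it, and computes an optimal assignment for these costs. Following that assignment exactly could require very long moves. The filter therefore follows it only approximately, and forwards a request whenever a local search gets stuck. We prove that this is rare, and that it causes little net displacement.

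\smallskip\noindent{\bf Combining the Scales.}
Decisions at one scale can make the remaining instance more expensive by a constant factor. These factors compound, as they do for greedy matching \cite{RT81}. The spare capacity stops this growth. Using products of two potentials as test functions, we show that the influence of an optimal edge begins to decay about $\log(1/\eps)/\log R$ scales above its length, where $R$ is the ratio between consecutive scales. A filter has overhead $2^{O(\log^2R)}$, and balancing the two losses gives the exponent $2/3$.

\subsection{Related Work}

With unit capacities and no augmentation, the problem is online metric matching \cite{KP93,KMV94}, for which polylogarithmic randomized ratios are known \cite{MNP06,BBGN14}. Raghvendra's algorithm \cite{Rag16} also weights forward and backward arcs differently, and sends each request to the end of an augmenting path. Its backward arcs have negative cost. For general capacities, Harada and Itoh \cite{HI25} obtained the first deterministic ratio linear in $|S|$, and Arndt, Moseley, Pruhs and Uetz \cite{AMPU} obtained the optimal one. Our moving tokens are similar to their itinerant cars. With one extra server per site, Chung, Pruhs and Uthaisombut \cite{CPU08} gave ratios polylogarithmic in the number of sites, deterministically on hierarchically separated trees and with randomization on general metrics. Our filter combines the Hungarian method \cite{Kuhn55} with labels in the style of auction and push-relabel algorithms \cite{Ber88,GT88}.

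\paragraph{Organization:}
Section~\ref{sec:simple} proves Theorem~\ref{thm:simple}. Section~\ref{sec:filter} constructs a filter, and Section~\ref{sec:main} combines filters to prove Theorem~\ref{thm:main}. Two proofs are postponed to Appendix~\ref{app:missing}, and the lower bound is in Appendix~\ref{app:lb}.

\paragraph{Notations}
Let $e_s=\lceil\eps b_s\rceil$, so that the online capacity of $s$ is $b_s+e_s$. We fix an optimal assignment and write $r^*$ for the site of request $r$ in it. An object with a location, such as a request, is identified with that location inside distances and functions. For a multiset $A$ and a function $f$, we write $f(A)=\sum_{a\in A}f(a)$. Logarithms are to base $2$.

\section{A $(1+2/\eps)$-Competitive Algorithm}\label{sec:simple}

\subsection{The Online Algorithm}

Let $\beta=\eps/(2+\eps)$. We maintain a virtual assignment $\mu$ of the requests seen so far. A site $s$ is \emph{full} if $\mu$ gives it $b_s+e_s$ requests. Some site is always non-full.

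\begin{definition}[Residual Graph and Heights]
The residual graph has a forward arc $r\to s$ of cost $d(r,s)$ for every request $r$ and site $s$. It has a backward arc $\mu(r)\to r$ of cost $\beta\,d(r,\mu(r))$ for every assigned request $r$. The \emph{height} of a vertex is the cost of a cheapest path from it to a non-full site.
\end{definition}

When $r$ arrives, we take a cheapest simple path from $r$ to a non-full site $s$. In $\mu$, we assign each request on the path to the site following it. In the actual solution, we assign $r$ to $s$. The two assignments have the same loads, so the actual one is feasible.

\subsection{Analysis of the Online Algorithm}

\noindent{\bf Monotonicity of Heights.} The proof of the next lemma is in Appendix~\ref{app:missing}.

\begin{lemma}\label{lem:mono}
The height of a vertex never decreases.
\end{lemma}

Let $F$ and $F'$ be the total metric lengths of the forward and of the backward arcs on all chosen paths. By the triangle inequality, the actual solution costs at most $F+F'$. The final virtual assignment costs $F-F'$. Let $H=\sum_r\height(r)$, where heights are now taken at the end of the input. The path of a request costs exactly its height on arrival, so Lemma~\ref{lem:mono} gives $F+\beta F'\le H$.

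\smallskip\noindent{\bf Bounding the Total Height.}

\begin{lemma}\label{lem:height}
$\eps H\le(1+\eps)\Opt+\beta(F-F')$.
\end{lemma}
\begin{proof}
The arcs $r\to r^*$ give $H\le\Opt+\sum_sb_s\height(s)$. A site of positive height is full, so the arcs $\mu(r)\to r$ give
\[
(1+\eps)\sum_sb_s\height(s)\le\sum_r\height(\mu(r))\le H+\beta(F-F').
\]
Multiply the first inequality by $1+\eps$ and substitute the second.
\end{proof}

It follows that $(\eps-\beta)F+(1+\eps)\beta F'\le(1+\eps)\Opt$. Since $\eps-\beta=(1+\eps)\beta$, we obtain $F+F'\le\Opt/\beta=(1+2/\eps)\Opt$. This proves Theorem~\ref{thm:simple}.

\section{A Filter for One Distance Scale}\label{sec:filter}

A filter has a scale $\Lambda>0$ and two positive integer parameters $T$ and $K$. Initially, each site $s$ has $e_s$ \emph{spare slots}, and $b_s$ \emph{regular slots} numbered $1,\dots,b_s$. We call both kinds \emph{site slots}. Each can hold one \emph{token}. The filter handles two types of events:
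\begin{enumerate}[label=(\roman*)]
\item a token arrives at a site;
\item a slot is deleted, namely a spare slot or the highest-numbered remaining regular slot of a site. If the slot holds a token, that token is \emph{evicted}.
\end{enumerate}
The filter moves the new or evicted token through the metric space, until it either parks the token in a vacant slot or \emph{forwards} it from some site. A forwarded token leaves the filter. Tokens are interchangeable, and an occupied slot stays occupied until it is deleted.

\subsection{Prices, Matchings and Labels}

Let $\theta=\Lambda/T$ and $J=1+\lceil\log\lceil1/\eps\rceil\rceil$. Spare slots have \emph{rank} $0$. Regular slot number $t$ of site $s$ has rank $1+\lceil\log\lceil t/e_s\rceil\rceil$, which is at most $J$.

Each arrival creates a permanent \emph{client} at the site of the arrival. Let $U$ be the set of clients. Client $u$ has an edge to every site slot $x$, of cost
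\[
c(u,x)=\lceil d(u,x)/\theta\rceil+\rank(x).
\]
It also has an edge of cost $T$ to a private \emph{exit slot} located at $u$. A token placed in an exit slot is forwarded, and the slot counts as occupied from then on.

We keep nonnegative integer prices $y_u$ and $p_x$, initially $0$, with $y_u\le c(u,x)+p_x$ on all edges. An edge is \emph{tight} if equality holds. We also keep two matchings of tight edges. The \emph{shadow matching} $M^*$ covers all clients. The \emph{real matching} $M$ covers exactly the occupied slots. A client not covered by $M$ is \emph{idle}, unless it is the client currently being served. Finally, each slot has a label $h(x)\in\{0,\dots,K\}$, initially $0$. The \emph{level} $\lev(u)$ is the smallest label of a slot joined to $u$ by a tight edge.

\subsection{The Online Algorithm}

The two procedures of the filter appear in Algorithm~\ref{alg:filter}. In \textsc{Repair}, a search may go from a client to a slot along any tight edge, and from a slot to its partner in $M^*$.

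\begin{algorithm}[ht]
\caption{The procedures of a filter}\label{alg:filter}
\begin{algorithmic}[1]
\Procedure{Repair}{$z$}
\While{every slot reachable from $z$ is covered by $M^*$}
\State let $Y$ be the set of reachable slots, and $X$ the set of their partners in $M^*$
\State add $1$ to the prices of $X\cup\{z\}$ and of $Y$, and set the labels of $Y$ to $0$
\State in $M$, rematch every occupied slot of $Y$ to its partner in $M^*$ \Comment{no token moves}
\EndWhile
\State shift $M^*$ along a simple path from $z$ to an uncovered slot, releasing the old slot of $z$, if any
\EndProcedure
\Procedure{Seat}{$u$} \Comment{the moving token is at $u$}
\While{$\lev(u)<K$}
\State choose a tight edge $ux$ with $h(x)=\lev(u)$, move the token to $x$, and add $1$ to $h(x)$
\If{$x$ is vacant} add $ux$ to $M$, place the token in $x$, and \Return \EndIf
\State replace the edge $u'x$ of $M$ by $ux$, move the token to $u'$, and set $u\gets u'$
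\EndWhile
\State make $u$ idle and forward the token from $u$ \Comment{a \emph{spill}}
\EndProcedure
\end{algorithmic}
\end{algorithm}

When a token arrives, we create its client $z$ and call \textsc{Repair}$(z)$ and \textsc{Seat}$(z)$. To delete a slot $x$, we first call \textsc{Repair} on its partner in $M^*$, if it has one. We then remove $x$. If $x$ was matched to $u$ in $M$ at the time of removal, we move the evicted token to $u$ and call \textsc{Seat}$(u)$.

We call one iteration of the loop in \textsc{Repair} a \emph{raise} of $(X,Y)$. All tight edges from $X\cup\{z\}$ end in $Y$, and the costs are integers, so a raise keeps the prices feasible. Both matchings remain matchings of tight edges. Note that $z\in X$ unless $z$ is new.

The set $Y$ contains no exit slot. Indeed, an exit slot in $Y$ would be matched in $M^*$ to its owner $v\neq z$. Then $v$ could be reached only through this slot, and the slot only through $v$. Hence exit slots keep price $0$, and $y_u\le T$ always holds. Consequently \textsc{Repair} terminates, \emph{each client belongs to $X$ in at most $T$ raises}, and \emph{every tight edge has length at most $\Lambda$}.

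\subsection{Analysis of the Filter}

\begin{claim}\label{cl:inv}
The following statements hold throughout.
\begin{enumerate}[label=(\alph*)]
\item Once $u$ is covered by $M^*$, its level can decrease only in a raise with $u\in X$.
\item Vacant slots have label $0$, and $h(x)\le\lev(u)+1$ for every $ux\in M$.
\item There is a matching $M'$ of tight edges that matches every vacant slot of positive price to an idle client.
\end{enumerate}
\end{claim}
\begin{proof}
Outside a raise with $u\in X$, the client $u$ gains no tight edge. A label decreases only when its slot is raised, and $u$ then loses any tight edge to that slot. This gives (a). For (b), a label increases only when \textsc{Seat} gives the slot a new partner, and the inequality holds at that moment. It also holds for the slots rematched in a raise, since their labels are $0$. In all other cases it is preserved by (a).

For (c), only raises need attention. Match each vacant slot of $Y$ to its partner in $M^*$, which is idle after the raise. An old edge of $M'$ with its slot outside $Y$ has its client outside $X$. This edge stays tight and its client stays idle, so we keep it.
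\end{proof}

Let $A$ be the set of idle clients, $D$ the set of clients matched in $M$ to their exit slots, and $G$ the multiset of locations of all spills. The locations from which tokens were forwarded form the multiset $D\uplus G$.

\smallskip\noindent{\bf Spills Are Rare and Cause Little Displacement.}
For $f:S\to\mathbb R_{\ge0}$, define
\[
\partial f(u)=\max\{f(u)-f(v):v\in S,\ d(u,v)\le2\Lambda\}\ \ge\ 0 .
\]

\begin{lemma}\label{lem:spill}
After any sequence of events, every $f:S\to\mathbb R_{\ge0}$ satisfies
\[
f(G)-f(A)\le T\cdot\partial f(U)\qquad\text{and}\qquad f(G)\le(T+1)\Big(\frac{f(U)}K+\partial f(U)\Big).
\]
\end{lemma}
\begin{proof}
Let $\sigma(u)$ be the partner in $M$ of the slot $M^*(u)$, if this slot is occupied. The partial map $\sigma$ is injective, and $d(u,\sigma(u))\le2\Lambda$. By Claim~\ref{cl:inv}(b), we have $\lev(u)=0$ if $\sigma(u)$ is undefined, and $\lev(u)\le\lev(\sigma(u))+1$ otherwise. In the latter case,
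\begin{equation}\label{eq:step}
f(u)\lev(u)\le f(\sigma(u))\lev(\sigma(u))+f(u)+K\,\partial f(u).
\end{equation}

Consider the state just before a raise of $(X,Y)$. Let $X_0\subseteq X$ be the set on which $\sigma$ is undefined, and let $W$ be the set of clients outside $X$ that $M$ matches into $Y$. Then $\sigma$ is a bijection from $X\setminus X_0$ to $(X\setminus A)\cup W$. The raise replaces the idle clients $A\cap X$ by $X_0\cup W$. So it decreases $f(A)$ by
\[
f(A\cap X)-f(X_0)-f(W)=\sum_{u\in X\setminus X_0}\big(f(u)-f(\sigma(u))\big)\le\partial f(X).
\]
A spill increases $f(A)$ and $f(G)$ equally, and nothing else changes them. Summing over the raises proves the first bound.

For the second bound, let $\Psi=\sum_{u\in A}f(u)\lev(u)$. Summing \eqref{eq:step} over $X\setminus X_0$ and cancelling the terms of $X\setminus A$ gives
\[
\sum_{u\in A\cap X}f(u)\lev(u)\le\sum_{w\in W}f(w)\lev(w)+f(X)+K\,\partial f(X).
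\]
Thus a raise decreases $\Psi$ by at most $f(X)+K\,\partial f(X)$. By Claim~\ref{cl:inv}(a), nothing else decreases $\Psi$. A spill at $u$ increases it by $Kf(u)$. In the final state, sum \eqref{eq:step} over all clients on which $\sigma$ is defined. The image of $\sigma$ avoids $A$, so $\Psi\le f(U)+K\,\partial f(U)$. Altogether $Kf(G)\le(T+1)(f(U)+K\,\partial f(U))$.
\end{proof}

\noindent{\bf A Potential on the Sites.}
A \emph{link} is an edge of $M\cup M'$ that ends in a site slot. Distinct links have distinct clients. Let $\eta=(J+1)\theta$.

\begin{lemma}\label{lem:pi}
There is a $1$-Lipschitz function $\pi:S\to[0,\Lambda]$ such that
\begin{enumerate}[label=(\alph*)]
\item if $\pi(s)>0$, then every remaining site slot of $s$ has positive price;
\item $\pi(x)\le\pi(u)-d(u,x)+\eta$ for every link $ux$;
\item $\pi(u)\ge\Lambda-\eta$ for every $u\in D$.
\end{enumerate}
\end{lemma}
\begin{proof}
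Let $\pi(s)$ be the maximum of $0$ and the numbers $\theta y_v-\eta-d(v,s)$ for $v\in U$. This function is $1$-Lipschitz and at most $\Lambda$. If $\pi(s)>0$, then some $v$ has $y_v>\lceil d(v,s)/\theta\rceil+J$, and feasibility of the prices gives (a). For a link $ux$ and any client $v$,
\[
\theta y_v-d(v,x)\le\theta+\theta(\rank(x)+p_x)\le\theta+\theta y_u-d(u,x).
\]
Since $\theta y_u\ge d(u,x)$ and $\eta\ge\theta$, we get $\pi(x)\le\theta y_u-d(u,x)\le\pi(u)+\eta-d(u,x)$. Finally, $y_u=T$ for $u\in D$, which gives (c).
\end{proof}

\noindent{\bf Total Movement.}
Because of the ranks, the cost of a filter does not depend on how many regular slots are deleted. The proof is in Appendix~\ref{app:missing}.

\begin{lemma}\label{lem:cost}
If at most $|U|$ spare slots have been deleted, then the total distance travelled by tokens in the filter is $O(KT\Lambda|U|)$.
\end{lemma}

\section{A $2^{O(\log^{2/3}(1/\eps))}$-Competitive Algorithm}\label{sec:main}

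We first move every request to a nearest site. This costs at most $\Opt$ and at most doubles the optimum, so we assume from now on that all requests are at sites. We may also assume that $|S|\ge2$ and that the smallest distance between two sites is $1$. Set
\[
R=2^{24+\lceil J^{1/3}\rceil},\qquad T=(J+1)R,\qquad m=\lceil\log(TR)\rceil,\qquad K=\big(1000\,m(T+1)R^m\big)^2,
\]
and let $\Lambda_i=R^i$ for $i\ge0$.

\subsection{Description of the Algorithm}

For each $i\ge1$, filter $i$ has scale $\Lambda_i$ and parameters $T$ and $K$. Its value of $\eta$ is $\Lambda_{i-1}$. There is also a trivial filter $0$, which has only regular slots. It parks a token in a vacant slot at the site of its arrival if there is one, and otherwise forwards it. The filters interact by three rules.
\begin{itemize}
\item A request is a token arriving in filter $0$. A token forwarded by filter $i$ arrives in filter $i+1$ at the same site.
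\item \emph{Lower filters have priority on regular slots.} Whenever the number of vacant regular slots of $s$ in filter $i$ drops by one, we delete the highest-numbered regular slot of $s$ in filter $i+1$.
\item \emph{Higher filters have priority on spare slots.} Whenever filter $i$ parks a token in a vacant spare slot, we delete that slot from every lower filter that still has it.
\end{itemize}
A filter needs to be instantiated only when it receives its first token. To prove termination, we analyze the system with filters $0,\dots,I$ only, in which tokens forwarded by filter $I$ are discarded. Every step of this system is finite, since each filter has finitely many clients, slots and raises. We will see that nothing is discarded once $I$ is large enough.

We add a subscript $i$ to the objects of filter $i$, and let $N_i=|U_i|$. Thus $U_{i+1}=D_i\uplus G_i$ as multisets of locations, for $1\le i\le I$. The rules maintain the following facts between requests.
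\begin{enumerate}[label=(F\arabic*)]
\item For all $s$ and $i$, the occupied regular slots of $s$ in filters $0,\dots,i$ and the vacant regular slots of $s$ in filter $i$ number $b_s$ in total.
\item A spare slot is occupied in at most one filter. If it has been deleted from filter $i$, then it is occupied in a higher filter.
\item At most $N_{i+1}$ tokens are parked in filters above $i$, and $N_{i+1}\le N_i$.
\end{enumerate}

Parking a token evicts at most one other token, at the same site. For a regular slot, this is because the deletions stop at the first occupied slot. For a spare slot, it follows from (F2). Hence the moves caused by a request form a single walk, which ends when a token is parked without an eviction (or is discarded). We assign the request to the last site of this walk. The load of a site equals the number of tokens parked there, which is at most $b_s+e_s$ by (F1) and (F2).

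Let $\xi_i=\Lambda_iN_{i+1}$. By (F2) and (F3), Lemma~\ref{lem:cost} applies to every filter $i\ge1$. By the triangle inequality, the cost of the algorithm is therefore
\begin{equation}\label{eq:cost}
O(KTR)\cdot\sum_{i=0}^{I}\xi_i .
\end{equation}

\begin{lemma}\label{lem:sum}
Let $L=\lceil2\log(1/\eps)/\log R\rceil$. For every $I$, we have $\sum_{i=0}^I\xi_i=O(R\cdot50^L)\cdot\Opt$.
\end{lemma}

The lemma implies Theorem~\ref{thm:main}. Its bound does not depend on $I$, so the integer $N_{I+1}$ is $0$ for large $I$, and every request is served. Moreover, $\log R$, $\log T$ and $m$ are $O(J^{1/3})$, while $\log K$ and $L$ are $O(J^{2/3})$. Thus \eqref{eq:cost} is $2^{O(J^{2/3})}\Opt$. The rest of the section proves the lemma. All objects refer to the final state.

\subsection{Combining the Potentials}

Let $\rho=R/2$ and $a_k=2^{-k}\Lambda_k=\rho^k$. With $\pi_l$ from Lemma~\ref{lem:pi}, define
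\[
P_j=\sum_{l=1}^j2^{-l}\pi_l .
\]
The weights let the descent of $\pi_k$ along a link pay for the ascent of all higher potentials.

\begin{claim}\label{cl:P}
For $1\le j\le i\le I$, the following hold.
\begin{enumerate}[label=(\alph*)]
\item $0\le P_j\le P_i$ and $P_j\le2a_j$. Also, $P_j(u)\ge a_j/2$ for $u\in D_j$.
\item If $d(s,s')\le2\Lambda_k$, then $|P_j(s)-P_j(s')|\le4a_k$.
\item If $ux$ is a link of filter $k\le j$, then $P_j(x)\le P_j(u)+3a_{k-1}$.
\end{enumerate}
\end{claim}
\begin{proof}
We use $0\le2^{-l}\pi_l\le a_l$ and $\sum_{l\le k}a_l\le2a_k$. These facts and Lemma~\ref{lem:pi}(c) give (a). In (b), the terms $l\le k$ change by at most $2a_k$ in total, and the others by at most $\sum_{l>k}2^{-l}\cdot2\Lambda_k\le2a_k$. In (c), Lemma~\ref{lem:pi}(b) bounds the increase by
\[
2a_{k-1}+2^{-k}\big(\Lambda_{k-1}-d(u,x)\big)+\sum_{l>k}2^{-l}d(u,x)\le3a_{k-1}.\qedhere
\]
\end{proof}

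Fix $i\in\{1,\dots,I\}$. To bound $\xi_i$, we weight the clients of the filters up to $i$ by $P_i$. For $1\le j,k\le i$, define
\begin{align*}
\Phi_k&=a_{k-1}P_i(U_k)+a_{k-1}^2N_k, & Z_j&=\sum_{k=1}^j2^{j-k}\Phi_k,\\
g_k&=3(T+1)N_k\sqrt{a_ia_k/K}, & \Gamma_j&=\sum_{k\ge1:\ j-m<k\le j}g_k ,
\end{align*}
and
\[
E_j=\sum_r\max\big\{0,\ P_i(r)P_j(r)-P_i(r^*)P_j(r^*)\big\}.
\]
Also let $Z_0=\Gamma_0=0$ and $E_0=\sum_{r:\,d(r,r^*)>0}P_i(r)$.

\begin{claim}\label{cl:recent}
If $1\le k\le j\le i$ and $k>j-m$, then $2a_jP_i(G_k)\le\Phi_k+2a_jg_k$.
\end{claim}
\begin{proof}
Apply the second bound of Lemma~\ref{lem:spill} to the constant function $1$ and to $P_i$. With Claim~\ref{cl:P}(a,b), this gives
\[
P_i(G_k)\le(T+1)\frac{2a_iN_k}K\qquad\text{and}\qquad P_i(G_k)\le(T+1)\Big(\frac{P_i(U_k)}K+4a_kN_k\Big).
\]
Since $\min\{2a_i/K,4a_k\}\le3\sqrt{a_ia_k/K}$, we get $P_i(G_k)\le(T+1)P_i(U_k)/K+g_k$. Now use $a_j\le\rho^ma_{k-1}$ and $2\rho^m(T+1)\le K$.
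\end{proof}

Let $H_j(s)\le e_s$ be the number of spare slots of $s$ that are occupied in filters above $j$. The next lemma is where the algorithm is compared with the optimum.

\begin{lemma}\label{lem:key}
Let $1\le j\le i$ and $f=P_iP_j$. Then
\[
f(D_j)+\sum_s\big(e_s-H_j(s)\big)f(s)\le E_j+10Z_j+2a_j\Gamma_j .
\]
\end{lemma}
\begin{proof}
Let $\occ_k(s)$ and $\vac_k(s)$ count the occupied and the vacant site slots of $s$ in filter $k$. If $f(s)>0$, let $k(s)$ be the \emph{largest} $k\le j$ with $\pi_k(s)>0$. By (F1) and (F2),
\begin{equation}\label{eq:full}
b_s+e_s-H_j(s)\le\sum_{k=0}^j\occ_k(s)+\vac_{k(s)}(s).
\end{equation}
Put $V_k=\sum_{s:\,k(s)=k}\vac_k(s)f(s)$. By Lemma~\ref{lem:pi}(a), every slot counted in $V_k$ is covered by $M'_k$.

Let $M_k^\circ$ be the set of edges of $M_k$ at site slots. Every client is in $M_k^\circ$, in $D_k$ or in $A_k$. Therefore
\[
f(U_{k+1})=f(U_k)-\sum_{ux\in M_k^\circ}f(u)+f(G_k)-f(A_k).
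\]
In addition, $f(U_1)=\sum_rf(r)-\sum_s\occ_0(s)f(s)$ and $\sum_rf(r)\le E_j+\sum_sb_sf(s)$. We add these relations for $k=1,\dots,j$, and apply \eqref{eq:full} and $f(D_j)\le f(U_{j+1})$. This bounds the left side of the lemma by $E_j+\sum_{k=1}^jC_k$, where
\[
C_k=\sum_{ux\in M_k^\circ}\big(f(x)-f(u)\big)+f(G_k)-f(A_k)+V_k .
\]
By Claim~\ref{cl:P}(a,c), each link of filter $k$ has $f(x)-f(u)\le6a_{k-1}P_i(u)+9a_{k-1}^2$. So these differences sum to at most $9\Phi_k$ over any set of links of filter $k$.

Suppose first that $k>j-m$. We have $V_k-f(A_k)\le\sum_{ux\in M'_k}(f(x)-f(u))$ and $f\le2a_jP_i$. Claim~\ref{cl:recent} gives
\[
C_k\le9\Phi_k+2a_jP_i(G_k)\le10\Phi_k+2a_jg_k .
\]

Now suppose that $k\le j-m$. At scale $\Lambda_k$, Claim~\ref{cl:P}(b) gives $\partial f\le4a_k(P_i+P_j)\le8a_kP_i$. By the first bound of Lemma~\ref{lem:spill}, $f(G_k)-f(A_k)\le8T\rho\,\Phi_k$. If $k(s)=k$, then $P_j(s)=P_k(s)\le2a_k$. Hence
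\[
V_k\le2a_k\sum_{ux\in M'_k}\big(P_i(u)+3a_{k-1}\big)\le6\rho\,\Phi_k .
\]
Thus $C_k\le(9+8T\rho+6\rho)\Phi_k\le10TR\,\Phi_k\le10\cdot2^{j-k}\Phi_k$. Summing over $k$ completes the proof.
\end{proof}

\subsection{Bounding the Number of Forwarded Tokens}

\begin{lemma}\label{lem:rec}
For $0\le j<i$, we have $Z_{j+1}\le25Z_j+2E_j+5a_j\Gamma_j+a_j^2N_{j+1}$.
\end{lemma}
\begin{proof}
Filter $0$ forwards from a site $s$ only the requests beyond the first $b_s$, and the optimum must send at least that many away from $s$. So $P_i(U_1)\le E_0$, which settles the case $j=0$. For $j\ge1$,
\[
Z_{j+1}=2Z_j+a_jP_i(D_j)+a_jP_i(G_j)+a_j^2N_{j+1}.
\]
Claim~\ref{cl:P}(a) and Lemma~\ref{lem:key} give $a_jP_i(D_j)\le2E_j+20Z_j+4a_j\Gamma_j$. Claim~\ref{cl:recent} gives $a_jP_i(G_j)\le Z_j+a_j\Gamma_j$.
\end{proof}

The same observation about filter $0$ shows that $\xi_0=N_1\le\Opt$.

We now use the spare capacity. Take $j=i$ in Lemma~\ref{lem:key}, and keep only a $1/32$ fraction of the nonnegative sum on its left side. We have $e_s\ge\eps b_s$, $\sum_sH_i(s)\le N_{i+1}$ and $P_i^2\le4a_i^2$. So the left side is at least
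\[
\frac{a_i^2}4\big(N_{i+1}-|G_i|\big)+\frac\eps{32}\sum_rP_i(r^*)^2-\frac{a_i^2}8N_{i+1}.
\]
On the right side, expand $Z_i$ by Lemma~\ref{lem:rec}. After multiplying by $8\Lambda_i/a_i^2$, we obtain $\xi_i\le\xi_i^{(1)}+\xi_i^{(2)}+\xi_i^{(3)}$, where
\begin{align*}
\xi_i^{(1)}&=\frac{8\Lambda_i}{a_i^2}\Big(\sum_{j=0}^i25^{i-j}E_j-\frac\eps{32}\sum_rP_i(r^*)^2\Big),\\
\xi_i^{(2)}&=\frac{8\Lambda_i}{a_i^2}\sum_{j=0}^{i-1}25^{i-j}a_j^2N_{j+1},\\
\xi_i^{(3)}&=2\Lambda_i|G_i|+\frac{16\Lambda_i}{a_i^2}\sum_{j=1}^i25^{i-j}a_j\Gamma_j .
\end{align*}
We sum each type over $i=1,\dots,I$, keeping in mind that $E_j$ and $\Gamma_j$ depend on $i$.

\paragraph{Type-1 terms: the optimal edges}
\begin{lemma}\label{lem:type1}
$\sum_i\xi_i^{(1)}\le O(R\cdot50^L)\cdot\Opt$.
\end{lemma}
\begin{proof}
A request with $d(r,r^*)=0$ contributes at most $0$. Otherwise choose $t\ge1$ with $\Lambda_{t-1}\le d(r,r^*)<\Lambda_t$. For a given $i$, put $\tau=\min\{t,i\}$, $q=25^{i-\tau}a_\tau$ and $w=P_i(r^*)$. By Claim~\ref{cl:P}(a,b), $P_i(r)\le w+4a_\tau$.

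The contribution of $r$ to $E_j$ is at most $8a_{\min\{j,\tau\}}P_i(r)$. For $j=0$ this is immediate. For $1\le j\le\tau$ it follows from $P_j\le2a_j$. For $j>\tau$ we have $\tau=t$, and it follows from Claim~\ref{cl:P}(b). Since $\rho\ge50$, we have $\sum_{j=0}^i25^{i-j}a_{\min\{j,\tau\}}\le3q$. So the contribution of $r$ to the parenthesis in $\xi_i^{(1)}$ is at most
\[
24q(w+4a_\tau)-\frac\eps{32}w^2\le O\big(\min\{qa_i,\ q^2/\eps\}\big).
\]
Here the first bound uses $w\le2a_i$. The second follows by maximizing over $w$ and using $a_\tau\le q$.

Let $n=i-\tau$, so that $q/a_i=(50/R)^n$. The contribution of $r$ to $\xi_i^{(1)}$ is at most
\[
O(\Lambda_\tau)\cdot\min\big\{50^n,\ (2500/R)^n/\eps\big\}\le O(\Lambda_\tau)\cdot\min\big\{50^n,\ R^{-n/2}/\eps\big\}.
\]
The indices $i<t$ contribute $O(\sum_{i<t}\Lambda_i)=O(\Lambda_t)$. For $i\ge t$, use the first bound when $n\le L$ and the second when $n>L$. As $R^{-L/2}\le\eps$, the total is $O(50^L\Lambda_t)$. Finally, $\Lambda_t\le R\,d(r,r^*)$.
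\end{proof}

\paragraph{Type-2 and type-3 terms: rounding errors and spills}
\begin{lemma}\label{lem:type23}
$\sum_i\big(\xi_i^{(2)}+\xi_i^{(3)}\big)\le\frac12\sum_{i=0}^I\xi_i$.
\end{lemma}
\begin{proof}
We have $\xi_i^{(2)}=8\sum_{j<i}(100/R)^{i-j}\xi_j$. So the total coefficient of each $\xi_j$ in $\sum_i\xi_i^{(2)}$ is less than $1/4$.

By Lemma~\ref{lem:spill}, $2\Lambda_i|G_i|\le2R(T+1)\xi_{i-1}/K\le\xi_{i-1}/10$. The rest of $\xi_i^{(3)}$ has one term for each pair $(j,k)$ with $1\le k\le j\le i$ and $j<k+m$. This term is
\[
\frac{48(T+1)}{\sqrt K}\,50^{i-j}\rho^{-(i-k)/2}\Lambda_jN_k\le\frac{48(T+1)R^m}{\sqrt K}\,2^{-(i-k)}\,\xi_{k-1},
\]
because $\Lambda_j\le R^m\Lambda_{k-1}$ and $\sqrt\rho\ge100$. For fixed $k$, we sum over at most $m$ values of $j$ and over $i\ge k$. By the choice of $K$, the total is at most $\xi_{k-1}/10$.
\end{proof}

Together with $\xi_0\le\Opt$, Lemmas~\ref{lem:type1} and~\ref{lem:type23} give
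\[
\sum_{i=0}^I\xi_i\le O(R\cdot50^L)\cdot\Opt+\frac12\sum_{i=0}^I\xi_i .
\]
This proves Lemma~\ref{lem:sum}, and with it Theorem~\ref{thm:main}.

{\small
\begin{thebibliography}{CFFHT16}
\bibitem[AAP23]{AAP23} S. Arndt, J. Ascher and K. Pruhs. Resource augmentation analysis of the greedy algorithm for the online transportation problem. arXiv:2307.08832, 2023.
\bibitem[AMPU]{AMPU} S. Arndt, B. Moseley, K. Pruhs and M. Uetz. The optimal deterministic competitive ratio for online transportation. arXiv:2508.08381.
\bibitem[BBGN14]{BBGN14} N. Bansal, N. Buchbinder, A. Gupta and J. Naor. A randomized $O(\log^2k)$-competitive algorithm for metric bipartite matching. \emph{Algorithmica} 68, 2014.
\bibitem[Ber88]{Ber88} D. Bertsekas. The auction algorithm: a distributed relaxation method for the assignment problem. \emph{Annals of Operations Research} 14, 1988.
\bibitem[CFFHT16]{CFFHT16} I. Caragiannis, A. Filos-Ratsikas, S. Frederiksen, K. Hansen and Z. Tan. Truthful facility assignment with resource augmentation: an exact analysis of serial dictatorship. arXiv:1602.08023, 2016.
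\bibitem[CPU08]{CPU08} C. Chung, K. Pruhs and P. Uthaisombut. The online transportation problem: on the exponential boost of one extra server. In \emph{LATIN}, 2008.
\bibitem[GKS14]{GKS14} A. Gupta, A. Kumar and C. Stein. Maintaining assignments online: matching, scheduling, and flows. In \emph{SODA}, 2014.
\bibitem[GT88]{GT88} A. Goldberg and R. Tarjan. A new approach to the maximum-flow problem. \emph{J. ACM} 35, 1988.
\bibitem[HI25]{HI25} T. Harada and T. Itoh. A nearly optimal deterministic algorithm for online transportation problem. In \emph{ICALP}, 2025.
\bibitem[KLS23]{KLS23} R. Krishnaswamy, S. Li and V. Suriyanarayana. Online unrelated-machine load balancing and generalized flow with recourse. In \emph{STOC}, 2023.
\bibitem[KMV94]{KMV94} S. Khuller, S. Mitchell and V. Vazirani. On-line algorithms for weighted bipartite matching and stable marriages. \emph{Theoretical Computer Science} 127, 1994.
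\bibitem[KP93]{KP93} B. Kalyanasundaram and K. Pruhs. Online weighted matching. \emph{J. Algorithms} 14, 1993.
\bibitem[KP00]{KP00} B. Kalyanasundaram and K. Pruhs. The online transportation problem. \emph{SIAM J. Discrete Mathematics} 13, 2000. Preliminary version in \emph{ESA}, 1995.
\bibitem[Kuh55]{Kuhn55} H. Kuhn. The Hungarian method for the assignment problem. \emph{Naval Research Logistics Quarterly} 2, 1955.
\bibitem[MNP06]{MNP06} A. Meyerson, A. Nanavati and L. Poplawski. Randomized online algorithms for minimum metric bipartite matching. In \emph{SODA}, 2006.
\bibitem[Rag16]{Rag16} S. Raghvendra. A robust and optimal online algorithm for minimum metric bipartite matching. In \emph{APPROX}, 2016.
\bibitem[RT81]{RT81} E. Reingold and R. Tarjan. On a greedy heuristic for complete matching. \emph{SIAM J. Computing} 10, 1981.
\end{thebibliography}
}

\appendix
\section{Missing Proofs}\label{app:missing}

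\begin{proof}[Proof of Lemma~\ref{lem:mono}]
A new request has no incoming arc, so adding it changes no existing height. Let $\phi$ denote the heights at this moment. Every arc $v\to w$ satisfies $\phi(v)\le\mathrm{cost}(v\to w)+\phi(w)$, and $\phi$ is non-increasing along the chosen path. Each arc created by the augmentation reverses an arc of this path and has nonnegative cost, so it satisfies the same inequality. Also, $\phi$ vanishes on the sites that are still non-full. Summing the inequality along a path shows that every new height is at least the old one.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
Let $N=|U|$. Over all raises, $\sum|Y|=\sum|X|\le TN$. We first show that only $O(TN)$ slots are ever occupied. There are $N$ exit slots. A spare slot that was ever occupied is still occupied or has been deleted, so there are at most $2N$ of these.

Fix a site $s$, and let $\ell$ be the largest rank of a regular slot of $s$ that was ever occupied. When that slot was occupied, it had a tight edge. By feasibility of the prices, every slot of $s$ of smaller rank that existed at that time had positive price, and so had been raised.

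If $\ell\ge2$, then all $2^{\ell-2}e_s$ regular slots of smaller rank existed, because regular slots are deleted from the top. So all of them were raised, while at most $2^{\ell-1}e_s$ regular slots have rank at most $\ell$. If $\ell=1$, then at most $e_s$ regular slots of $s$ were ever occupied, and each of the $e_s$ spare slots was raised or deleted. Summing over the sites, at most $2TN+N$ regular slots are ever occupied.

In particular, there are $O(TN)$ evictions. Each costs at most $\Lambda$ before \textsc{Seat} is called. Each iteration of \textsc{Seat} costs at most $2\Lambda$ and increments the label of a slot that is occupied afterwards. Labels never exceed $K$, and at most $TN$ label resets occur. So there are $O(KTN)$ iterations.
\end{proof}

\section{Lower Bound on the Competitive Ratio}\label{app:lb}

The following is the usual harmonic lower bound on a star (see, e.g., \cite{MNP06}), adapted to allow for the spare capacity.

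\begin{theorem}
Let $\eps\le1/4$ and $k=\lfloor1/(4\eps)\rfloor$. Every randomized algorithm with augmentation $\eps$ has competitive ratio at least $1+\frac12+\dots+\frac1k$, even against an oblivious adversary.
\end{theorem}
\begin{proof}
The sites are the $k$ leaves of a star with unit edges, each of capacity $b=\lceil1/\eps\rceil$. The spare capacity $e=\lceil\eps b\rceil$ is at most $2\eps b$, so $ke\le b/2$. First, $b$ requests arrive at the center. Then, in each round $t=1,\dots,k-1$, we choose a uniformly random leaf not chosen before, and $b$ requests arrive there. The optimum sends the first $b$ requests to the leaf that is never chosen, and costs $b$.

Before round $t$, the algorithm has assigned $tb$ requests, of which the leaves already chosen hold at most $(t-1)(b+e)$. So the leaf of round $t$ has expected load at least $(b-(t-1)e)/(k-t+1)$. The expected number of requests of this round that are sent to other leaves is therefore at least
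\[
\frac{b-(t-1)e}{k-t+1}-e=\frac{b-ke}{k-t+1}\ge\frac b{2(k-t+1)} .
\]
Each of them costs $2$. Adding the cost $b$ of the requests at the center gives the bound.
\end{proof}

\end{document}
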